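\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[hidelinks]{hyperref}
\setenumerate{label=(\roman*),itemsep=3pt}
\calclayout

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}

\newcommand{\IKP}{\mathsf{IKP}}
\newcommand{\CZF}{\mathsf{CZF}}
\newcommand{\IZF}{\mathsf{IZF}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\IPC}{\mathbf{IPC}}
\newcommand{\Ve}{\mathbf{V}}
\newcommand{\Her}{\mathrm{H}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\bx}{\mathbf{x}}
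\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Admissible Rules of Intuitionistic Set Theories]{Admissible Rules of Finitary and Infinitary\\ Intuitionistic Set Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the propositional admissible rules of $\IZF$, with collection, are exactly those of intuitionistic propositional logic. The same holds for every consistent extension of $\IZF$ that is preserved by Heyting-valued models. For infinitary intuitionistic Kripke-Platek set theory, we prove the disjunction and existence properties and show that its admissible rules, including the infinitary ones, are exactly those of infinitary intuitionistic propositional logic. Given a proper class of inaccessible cardinals, this extends to infinitary $\CZF$. Finally, given one inaccessible cardinal, we show that it does not extend to infinitary $\IZF$.
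\end{abstract}

\maketitle

\section{Introduction}

A rule is \emph{admissible} for a theory if adding it produces no new theorems. Over intuitionistic logic, an admissible rule need not correspond to a provable implication, so the rules of a theory reveal more about its constructive character than its tautologies do. Iemhoff \cite{Iemhoff2001} proved that the admissible rules of intuitionistic propositional logic $\IPC$ are generated by Visser's rules, and Visser \cite{Visser1999} proved that Heyting arithmetic has the same propositional admissible rules as $\IPC$. Do intuitionistic set theories also have the rules of their underlying logic?

Carl, Galeotti and Passmann \cite{CGP} gave a positive answer for intuitionistic Kripke-Platek set theory $\IKP$, using realisability with ordinal Turing machines. Passmann \cite{PassmannCZF} then treated $\CZF$, and Iemhoff and Passmann \cite{IP2023} treated several theories based on replacement, among them the version of $\IZF$ with replacement in place of collection. Two cases remained. The first is $\IZF$ itself. Its tautologies are those of $\IPC$ \cite{PassmannIZF}, but its admissible rules are listed as an open problem in \cite[Table 1]{IP2023}.\footnote{In the arXiv version, that entry also displays a strict inclusion of the rules of $\IPC$ in those of $\IZF$. Strictness in this direction is already excluded by \cite{PassmannIZF}. We show that the two sets of rules are equal.} The second is the infinitary Kripke-Platek set theory of \cite{CGP}, whose proof theory is the subject of the closing question of that paper.

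We settle both cases, and we show where the correspondence between the rules of a set theory and those of its logic breaks down.
\begin{enumerate}
\item Every consistent extension of $\IZF$ that is preserved by Heyting-valued models has exactly the admissible rules of $\IPC$ (Theorem \ref{thm:IZF}). Neither recursive axiomatisability nor the disjunction property is assumed.
\item Infinitary Kripke-Platek set theory, with or without infinity and strong collection, has exactly the admissible rules of infinitary intuitionistic propositional logic $\IPC_\infty$ (Theorem \ref{thm:main}). This covers rules with arbitrary sets of infinitary premises and conclusions. It also holds for infinitary $\CZF$ if there is a proper class of inaccessible cardinals. These theories have the disjunction and existence properties (Corollary \ref{cor:properties}).
\item There is an admissible rule of $\IPC_\infty$ that fails once the existence of $\wp(\omega)$ is added to infinitary $\IKP$. If there is an inaccessible cardinal, it fails for infinitary $\IZF$ (Theorem \ref{thm:failure}). The same rule shows that the infinitary Visser rules do not generate the admissible rules of $\IPC_\infty$ (Corollary \ref{cor:basis}).
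\end{enumerate}

The last point means that (ii) cannot be obtained by checking Visser's rules, which is how the finitary results are proved. Instead, we translate any set-sized part of the set theory faithfully into $\IPC_\infty$. The translation is a relative of Aczel's slash \cite{Aczel1968}, and it takes the place of the glued realisability of \cite{CGP}. Our translation in the other direction uses Kripke models with classical domains, which are due to Iemhoff \cite{Iemhoff2010} and were applied to the logic of $\IKP$ in \cite{IP2021}.

For (i), we combine two familiar devices inside $\IZF$: gluing, as in the Freyd cover \cite{LambekScott}, and Friedman's replacement of falsity by the formula to be proved \cite{Friedman1978}. Visser's use of the de Jongh translation in arithmetic \cite{Visser2002} is similar in spirit. The related independence of premise rules, whose hypotheses are negated formulas, have been studied for set theory by Frittaion, Nemoto and Rathjen \cite{FNR}; see also Uftring's recent preprint on $\IZF$ \cite{Uftring}. Our proofs do not depend on the earlier results about rules of set theories.

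Section \ref{sec:prelim} collects the background. We introduce glued forcing in Section \ref{sec:glued} and prove its soundness in Section \ref{sec:sound}. Section \ref{sec:IKP} applies it to obtain (ii). Section \ref{sec:IZF}, which relies only on the preliminaries, contains (i) and (iii).

\section{Preliminaries}\label{sec:prelim}

We work in $\ZFC$, except where we say that we argue inside another theory. Large cardinal hypotheses are stated where they are needed.

\subsection{Infinitary Intuitionistic Logic}

We use the language $\mathcal L_{\infty,\infty}$ of \cite{CGP}. Formulas are built from $\bot$, $x\in y$ and $x=y$ by implication, set-indexed conjunctions and disjunctions, and quantifiers $\forall\bx$ and $\exists\bx$. Here $\bx$ is a \emph{context}, i.e., a sequence of variables of any ordinal length. The empty conjunction is $\top$.

A derivation is a set-sized well-founded tree of sequents $\phi\vdash_\bx\psi$. Its rules are those of Esp\'indola \cite[Definition 1.1.1]{Espindola}, admitted for all cardinals as in \cite{CGP}. They comprise identity, substitution, cut, the equality axioms, the usual rules for $\bigwedge$ and $\bigvee$, the small distributivity axiom $\bigwedge_i(\phi\vee\psi_i)\vdash\phi\vee\bigwedge_i\psi_i$, and the following rules, each usable in both directions, with $\by$ not free in $\psi$:
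\[
\frac{\phi\wedge\chi\vdash_\bx\eta}{\phi\vdash_\bx\chi\to\eta}\qquad
\frac{\phi\vdash_{\bx\by}\psi}{\exists\by\phi\vdash_\bx\psi}\qquad
\frac{\psi\vdash_{\bx\by}\phi}{\psi\vdash_\bx\forall\by\phi}.
\]
There are two further rules. They concern formulas $\phi_f$ indexed by a tree $\gamma^{<\kappa}$ with $\gamma\le\kappa$. We write $|f|$ for the length of $f$, and $B$ for the set of minimal elements of a \emph{bar}, i.e., of an upwards closed set that meets every branch.
\begin{enumerate}
\item \emph{Dual distributivity.} From $\bigwedge_{i<\gamma}\phi_{f^\frown i}\vdash\phi_f$ for all $f$, and $\phi_f\dashv\vdash\bigvee_{\alpha<|f|}\phi_{f|\alpha}$ for all $f$ of limit length, infer
\[\textstyle\bigwedge_{f\in B}\bigvee_{\beta<|f|}\phi_{f|(\beta+1)}\vdash\phi_\emptyset.\]
\item \emph{Transfinite transitivity.} From $\phi_f\vdash\bigvee_{i<\gamma}\exists\bx_{f^\frown i}\,\phi_{f^\frown i}$ for all $f$, and $\phi_f\dashv\vdash\bigwedge_{\alpha<|f|}\phi_{f|\alpha}$ for all $f$ of limit length, infer
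\[\textstyle\phi_\emptyset\vdash\bigvee_{f\in B}\exists(\bx_{f|(\beta+1)})_{\beta<|f|}\bigwedge_{\beta<|f|}\phi_{f|(\beta+1)}.\]
The variables $\bx_{f^\frown i}$ are not free in $\phi_f$, and the free variables of $\phi_f$ are those of $\phi_\emptyset$ together with those introduced along $f$.
\end{enumerate}
Transfinite transitivity yields the following choice and distributivity laws:
\begin{align}
\textstyle\bigwedge_{i\in I}\exists x_i\,\phi_i(x_i)&\textstyle\vdash\exists(x_i)_{i\in I}\bigwedge_{i\in I}\phi_i(x_i),\tag{C}\label{eq:C}\\
\textstyle\bigwedge_{i\in I}\bigvee_{j\in J}\phi_{i,j}&\textstyle\vdash\bigvee_{f:I\to J}\bigwedge_{i\in I}\phi_{i,f(i)}.\tag{D}\label{eq:D}
\end{align}
To derive them, well-order $I$, deal with one index at each level of the tree, and keep the antecedent as a conjunct throughout.

The logic $\IPC_\infty$ is the propositional part of this calculus, over a proper class of letters. In Kripke models, infinite conjunctions and disjunctions are evaluated node by node, and the whole calculus is sound for this semantics \cite{Espindola}. Completeness was proved by Nadel \cite{Nadel} for countable formulas and by Esp\'indola for a fixed weakly compact $\kappa$. With all cardinals available, the propositional case needs no hypothesis.

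\begin{lemma}\label{lem:complete}
If $\IPC_\infty\nvdash A$, then $A$ fails in a Kripke model on a tree of height at most $\omega$.
\end{lemma}
\begin{proof}
Let $S$ consist of $\bot$ and the subformulas of $A$. Call $\Gamma\subseteq S$ \emph{prime} if $\bigwedge\Gamma\nvdash\bigvee(S\setminus\Gamma)$. We claim that every $\Gamma_\emptyset\subseteq S$ satisfies
\[\textstyle\bigwedge\Gamma_\emptyset\vdash\bigvee\{\bigwedge\Gamma\mid\Gamma\supseteq\Gamma_\emptyset\text{ is prime}\}.\]
Take an infinite regular $\kappa>|S|$ and label the nodes $f$ of $|S|^{<\kappa}$ by sets $\Gamma_f\subseteq S$, taking unions at limits. Call $f$ terminal if $\Gamma_f$ is prime or equal to $S$. The successors of a terminal node keep its label. The successors of any other node $f$ receive the labels $\Gamma_f\cup\{C\}$ for $C\in S\setminus\Gamma_f$, with repetitions. The formulas $\bigwedge\Gamma_f$ satisfy the premises of transfinite transitivity. Labels cannot increase $\kappa$ times, so the terminal nodes form a bar. Since $\bigwedge S\vdash\bot$, the claim follows.

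Hence, if $D\in S$ and $\bigwedge\Gamma_\emptyset\nvdash D$, then some prime $\Gamma\supseteq\Gamma_\emptyset$ omits $D$. A prime set omits $\bot$, contains its consequences in $S$, and contains a disjunct of each of its disjunctions. Order the prime sets by inclusion and let $\Gamma\Vdash p$ if $p\in\Gamma$. By induction, $\Gamma\Vdash C$ if and only if $C\in\Gamma$, for all $C\in S$. Now take a prime set omitting $A$, and unravel the model into the tree of finite increasing sequences starting there.
\end{proof}

\subsection{Admissible Rules}

\begin{definition}
A \emph{rule} is a pair $\mathcal A/\mathcal B$ of sets of propositional formulas. It is \emph{admissible} for a theory $T$ if the following holds for every substitution $\tau$ of sentences of $T$ for letters: if $T\vdash A^\tau$ for all $A\in\mathcal A$, then $T\vdash B^\tau$ for some $B\in\mathcal B$. For $\IPC$ and $\IPC_\infty$, we substitute formulas of the respective logic. A \emph{finitary rule} is a rule $A/B$ with one finitary premise and one finitary conclusion. For $\IPC$ and for finitary theories, we consider only finitary rules.
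\end{definition}

Given disjoint sets $I$ and $J$, write $\delta=\bigwedge_{i\in I}(A_i\to B_i)$. The \emph{Visser rules} are the rules
\[
\frac{(\delta\to\bigvee_{j\in J}A_j)\vee C}{\bigvee_{j\in I\cup J}(\delta\to A_j)\vee C}.
\]
The finitary Visser rules are those in which the formulas are finitary, $I$ is finite and $|J|=2$.

\begin{theorem}[Iemhoff \cite{Iemhoff2001}]\label{thm:Iemhoff}
A finitary rule $A/B$ is admissible for $\IPC$ if and only if $B$ is derivable from $A$ in $\IPC$ extended by the finitary Visser rules.
\end{theorem}

The usual argument for the admissibility of these rules works for infinitary formulas too.

\begin{lemma}\label{lem:root}
Let $\mathcal K$ be a class of Kripke models closed under generated submodels. Suppose that the disjoint union of any set of members of $\mathcal K$ can be extended by a new root to a member of $\mathcal K$. Then the class of formulas valid in $\mathcal K$ contains a disjunct of each of its disjunctions and is closed under the Visser rules.
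\end{lemma}
\begin{proof}
For the first claim, put countermodels to all disjuncts above a new root. For the second, we may therefore ignore $C$. Suppose that no $\delta\to A_j$ with $j\in I\cup J$ is valid. For each $j$, take a rooted model in $\mathcal K$ that forces $\delta$ but not $A_j$, and put these models above a new root. The root forces no $A_j$. Hence it forces $\delta$ but not $\bigvee_{j\in J}A_j$.
\end{proof}

\subsection{Set Theories}

Every set $a$ is described by an infinitary formula. By recursion on $a$, let
\[
\textstyle\theta_a(x):=\forall y\in x\bigvee_{b\in a}\theta_b(y)\ \wedge\ \bigwedge_{b\in a}\exists y\in x\,\theta_b(y),
\qquad E_a:=\exists x\,\theta_a(x).
\]
For a context $\bx$ of length $\alpha$, we express that the sequence $\bx$ is an element of $y$ by
\[
\textstyle\bx\in y\ :=\ \exists f\in y\,\bigl(\forall p\in f\bigvee_{j<\alpha}\pi_j(p,x_j)\wedge\bigwedge_{j<\alpha}\exists p\in f\,\pi_j(p,x_j)\bigr),
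\]
where $\pi_j(p,x)$ is $\exists q\in p\,\exists u\in q\,(\theta_j(u)\wedge p=\langle u,x\rangle)$. As in \cite{CGP}, a formula is $\Delta_0^\infty$ if each of its quantifiers is an ordinary bounded quantifier or a \emph{sequence quantifier} $\forall\bx(\bx\in y\to\cdots)$ or $\exists\bx(\bx\in y\wedge\cdots)$.

\begin{definition}
In the following theories, schemata range over infinitary formulas with arbitrary contexts of parameters.
\begin{enumerate}
\item $\IKP^-_\infty$, the infinitary Kripke-Platek set theory of \cite{CGP}, consists of extensionality, empty set, pairing, union, set induction, $\Delta_0^\infty$-separation and $\Delta_0^\infty$-collection.\footnote{We take collection in its usual form, $\forall x\in a\,\exists y\,\phi\to\exists b\,\forall x\in a\,\exists y\in b\,\phi$. In \cite{CGP} it is printed with the premise $\forall x\exists y\,\phi$. Our proofs for $\IKP_\infty^-$ apply to both versions.}
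\item $\IKP_\infty$ adds the infinity axiom: some set contains $\emptyset$, is closed under successor, and has only $\emptyset$ and successors of its elements as elements.
\item $\CZF_\infty$ adds strong collection and subset collection to $\IKP_\infty$.
\item $\IZF_\infty$ adds full separation, full collection and power set to $\IKP_\infty$.
\end{enumerate}
\end{definition}

Writing $\phi[a,d]$ for $\forall x\in a\,\exists y\in d\,\phi\wedge\forall y\in d\,\exists x\in a\,\phi$, the two schemata in (iii) are
\[
\forall x\in a\,\exists y\,\phi\to\exists d\,\phi[a,d]
\qquad\text{and}\qquad
\exists c\,\forall u\,(\forall x\in a\,\exists y\in b\,\phi\to\exists d\in c\,\phi[a,d]),
\]
where $u$ may occur in $\phi$. Subset collection implies that function sets exist \cite{AczelRathjen}. The theory $\IZF$ is the finitary version of (iv).

\subsection{Heyting-Valued Models}

The following definitions are made in $\IZF$. Let $K$ be a complete Heyting algebra (\emph{cHa}), which is a set and may be trivial. The class $\Ve^{(K)}$ of \emph{names} is defined inductively: a name is a function from a set of names to $K$. Put
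\[
\val{a\in b}=\bigvee_{c\in\dom(b)}b(c)\wedge\val{a=c},\qquad
\val{a\subseteq b}=\bigwedge_{c\in\dom(a)}(a(c)\to\val{c\in b}),
\]
and $\val{a=b}=\val{a\subseteq b}\wedge\val{b\subseteq a}$. Connectives and quantifiers are interpreted by the operations of $K$. We write $K\models\phi$ for $\val\phi_K=1$.

\begin{theorem}[Grayson \cite{Grayson}]\label{thm:Grayson}
This interpretation is sound for intuitionistic logic, provably in $\IZF$. For every axiom $\phi$ of $\IZF$, the theory $\IZF$ proves that $K\models\phi$ for every cHa $K$.
\end{theorem}

We write $\Omega=\wp(1)$ for the cHa of truth values, and identify its elements with propositions. The map $a\mapsto a^\circ=\{c^\circ\mid c\in\dom(a),\ a(c)=1\}$ sends $\Ve^{(\Omega)}$ onto the universe, and $\val{\phi(a)}_\Omega$ is the truth value of $\phi(a^\circ)$. In particular, $\Omega\models\phi$ is equivalent to $\phi$ for every sentence $\phi$.

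\section{A Notion of Glued Forcing}\label{sec:glued}

In this section, we define models in which some nodes follow provability in a set theory, while the remaining nodes contain only standard sets.

\begin{convention}\label{conv:T}
Until the end of Section \ref{sec:IKP}, $T$ is one of the following theories, each of which comes with a class of \emph{suitable} cardinals:
\begin{enumerate}
\item $\IKP_\infty^-$, with or without strong collection, and the infinite regular cardinals;
\item $\IKP_\infty$, with or without strong collection, and the uncountable regular cardinals;
\item $\CZF_\infty$ and the inaccessible cardinals. In this case only, we assume that there is a proper class of inaccessible cardinals.
\end{enumerate}
Let $\Her_\kappa$ be the set of sets whose transitive closure has size less than $\kappa$. We put $D_T=\Her_{\kappa_T}$, where $\kappa_T$ is the least suitable cardinal.
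\end{convention}

\subsection{Standard Sets}

We first show that $T$ describes the elements of $D_T$ correctly and proves their existence.

\begin{lemma}\label{lem:theta}
Let $\phi(\bx)$ be a $\Delta_0^\infty$-formula and $\bar a$ a sequence of sets. Then $T$ proves $\bigwedge_i\theta_{a_i}(x_i)\to\phi(\bx)$ if $\phi(\bar a)$ is true, and $\bigwedge_i\theta_{a_i}(x_i)\to\neg\phi(\bx)$ if it is false.
\end{lemma}
\begin{proof}
By induction on rank, $T$ proves $\theta_a(x)\wedge\theta_a(y)\to x=y$, using extensionality, and $\neg(\theta_a(x)\wedge\theta_b(x))$ for $a\neq b$. This gives the atomic cases. The connectives are immediate. Ordinary bounded quantifiers are handled by the two conjuncts of $\theta_b(y)$. The lemma thus holds for formulas without sequence quantifiers, and in particular for $\bx\in y$.

For a sequence quantifier, argue in $T$ under the assumption $\theta_b(y)$. If $\bx\in y$, then each $x_j$ satisfies $\theta_c$ for some $c$ in the transitive closure of $b$. By \eqref{eq:D} and the case already proved, we obtain $\bigvee_s\bigwedge_j\theta_{s(j)}(x_j)$, where $s$ ranges over the sequences in $b$ of the same length as $\bx$. Conversely, for each such $s$ we have $\bigwedge_jE_{s(j)}$. So \eqref{eq:C} gives $\bx$ with $\bigwedge_j\theta_{s(j)}(x_j)$, and then $\bx\in y$. The quantifier therefore reduces to a conjunction or disjunction over these $s$, to which the induction hypothesis applies.
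\end{proof}

\begin{lemma}\label{lem:exist}
$T\vdash E_a$ for every $a\in D_T$.
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the class of all $a$ with $T\vdash E_a$. It contains $\emptyset$ and is closed under pairs and unions, so it includes $\Her_\omega$. This settles case (i) of Convention \ref{conv:T}.

Next, we show:
\begin{equation}\tag{$*$}\label{eq:image}
\text{if $b\in\mathcal E$ and $f:b\to\mathcal E$, then $\ran(f)\in\mathcal E$.}
\end{equation}
In $T$, take $x$ with $\theta_b(x)$. Then $\forall u\in x\,\exists v\bigvee_{c\in b}(\theta_c(u)\wedge\theta_{f(c)}(v))$. Let $w$ collect such $v$. By Lemma \ref{lem:theta}, the set $\{v\in w\mid\bigvee_{c\in b}\theta_{f(c)}(v)\}$ satisfies $\theta_{\ran(f)}$.

If $x$ witnesses the infinity axiom, then $\exists y\in x\,\theta_n(y)$ for each $n$. Set induction on the formula $y\in x\to\bigvee_n\theta_n(y)$ then gives $\theta_\omega(x)$. So $\omega\in\mathcal E$ in case (ii), and $\Her_{\omega_1}\subseteq\mathcal E$ follows from \eqref{eq:image} by $\in$-induction.

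In case (iii), the same induction shows that $\Her_\lambda\subseteq\mathcal E$ whenever all cardinals below $\lambda$ lie in $\mathcal E$. It is thus enough to see that the least cardinal $\lambda\notin\mathcal E$, if there is one, is inaccessible. It is uncountable. It is regular, since otherwise a small cofinal subset of $\lambda$ would lie in $\mathcal E$ by \eqref{eq:image}, and so would its union. Suppose that $\mu<\lambda\le2^\mu$. In $T$, take sets satisfying $\theta_\mu$ and $\theta_2$, and let $z$ be the set of functions from the first to the second. Every $g:\mu\to2$ lies in $\Her_\lambda\subseteq\mathcal E$, so $\exists f\in z\,\theta_g(f)$ by Lemma \ref{lem:theta}. Separating $\{f\in z\mid\bigvee_g\theta_g(f)\}$ shows that ${}^\mu2\in\mathcal E$. Then $\lambda\in\mathcal E$ by \eqref{eq:image}, a contradiction.
\end{proof}

By these lemmas and \eqref{eq:C}, $T$ proves that there is exactly one sequence $\bz=(z_a)_{a\in D_T}$ with $\bigwedge_a\theta_a(z_a)$. We can therefore use the elements of $D_T$ as constants. A \emph{$D_T$-sentence} is obtained from a formula by replacing all free variables with elements of $D_T$. In statements about provability, a $D_T$-sentence $\phi$ stands for the ordinary sentence
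\[\textstyle\forall\bz\,(\bigwedge_a\theta_a(z_a)\to\phi[z_a/a]_{a\in D_T}).\]
Up to provable equivalence, this reading commutes with the connectives and leaves sentences without constants unchanged. Moreover, $T$ proves $\forall\bx\phi\to\phi(\bar a)$, $\phi(\bar a)\to\exists\bx\phi$ and $\forall x\,(x\in a\leftrightarrow\bigvee_{b\in a}x=b)$.

\subsection{Glued Models}

A \emph{fragment} is a set $S$ of $D_T$-sentences that contains $\top$ and is closed under subsentences. Here the immediate subsentences of $\forall\bx\phi$ and $\exists\bx\phi$ are all $\phi(\bar a)$ with $\bar a$ from $D_T$. Every set of $D_T$-sentences is included in a fragment.

\begin{definition}\label{def:star}
Let $S$ be a fragment, and take a letter $r_\phi$ for each $\phi\in S$. Let $\Theta$ be the conjunction of the following formulas:
\begin{enumerate}
\item $\bigwedge_{\phi\in\Gamma}r_\phi\to\bigvee_{\psi\in\Delta}r_\psi$, for all $\Gamma,\Delta\subseteq S$ with $T\vdash\bigwedge\Gamma\to\bigvee\Delta$;
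\item $(r_\phi\to r_\psi)\to r_{\phi\to\psi}$, for all implications $\phi\to\psi$ in $S$.
\end{enumerate}
For $\phi\in S$, define a propositional formula $\phi^*$ as follows. If $\phi$ is atomic, then $\phi^*$ is $\top$ or $\bot$ according to whether $\phi$ is true or false. The map $*$ commutes with $\bot$, $\to$, $\bigwedge$ and $\bigvee$. Finally, with $\bar a$ ranging over sequences from $D_T$,
\[
\textstyle(\exists\bx\phi)^*=\bigvee_{\bar a}\phi(\bar a)^*\vee(\Theta\wedge r_{\exists\bx\phi}),\qquad
(\forall\bx\phi)^*=\bigwedge_{\bar a}\phi(\bar a)^*\wedge(\Theta\to r_{\forall\bx\phi}).
\]
\end{definition}

We need two kinds of models, and we treat them together.

\begin{definition}
A \emph{glued model} is given by a poset, an upwards closed set $U$ of nodes, domains $D_w$ and a forcing relation, in one of the following ways.
\begin{enumerate}
\item A model \emph{over a fragment $S$} arises from any propositional Kripke model. Here $U$ is the set of nodes forcing $\Theta$, every $D_w$ is $D_T$, and $w\Vdash\phi$ means $w\Vdash\phi^*$ for $\phi\in S$.
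\item A \emph{standard} model is a first-order Kripke model with $D_w=\Her_{\kappa_w}$, where $w\mapsto\kappa_w$ is a monotone assignment of suitable cardinals. Atomic sentences are forced if and only if they are true, and $U=\emptyset$.
\end{enumerate}
\end{definition}

Whenever we speak of forcing at $w$, the parameters are taken from $D_w$. In a model over $S$, the sentences are understood to belong to $S$. In both kinds of model, forcing is persistent and the connectives obey Kripke's clauses at every node.

\begin{lemma}\label{lem:clauses}
Let $w$ be a node of a glued model.
\begin{enumerate}
\item If $w\in U$, then $w\Vdash\phi$ if and only if $w\Vdash r_\phi$. Hence the set of sentences of $S$ forced at $w$ is closed under consequence in $T$, and it contains no sentence refutable in $T$.
\item If $w\notin U$, then $w\Vdash\exists\bx\phi$ if and only if $w\Vdash\phi(\bar a)$ for some $\bar a$ from $D_w$.
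\item If $w\notin U$, then $w\Vdash\forall\bx\phi$ if and only if every $v\ge w$ outside $U$ forces $\phi(\bar a)$ for all $\bar a$ from $D_v$, and every $v\ge w$ in $U$ forces $\forall\bx\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For standard models there is nothing to prove. In a model over $S$, we prove (i) by induction on $\phi$. By Lemma \ref{lem:theta}, $\Theta$ implies $r_\phi$ for true atomic $\phi$ and $\neg r_\phi$ for false atomic $\phi$. It also implies that $\phi\mapsto r_\phi$ commutes with the connectives. The quantifier cases follow because $\Theta$ implies $r_{\phi(\bar a)}\to r_{\exists\bx\phi}$ and $r_{\forall\bx\phi}\to r_{\phi(\bar a)}$. Items (ii) and (iii) follow from (i), persistence and the definition of $*$.
\end{proof}

\begin{lemma}\label{lem:bounded}
Let $w$ be a node of a glued model.
\begin{enumerate}
\item A $\Delta_0^\infty$-sentence is forced at $w$ if and only if it is true.
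\item If $w\notin U$, then $w\Vdash\forall x\in a\,\phi$ if and only if $w\Vdash\phi(b)$ for all $b\in a$, and $w\Vdash\exists x\in a\,\phi$ if and only if $w\Vdash\phi(b)$ for some $b\in a$. Here $\phi$ is arbitrary.
\end{enumerate}
\end{lemma}
\begin{proof}
For $w\in U$, item (i) follows from Lemmas \ref{lem:theta} and \ref{lem:clauses}(i). For the other nodes we use induction on the sentence. Atomic sentences and connectives are immediate. Witnesses and counterexamples to bounded quantifiers, including sequence quantifiers, have all their entries in the transitive set $D_w$. So the quantifier cases follow from Lemma \ref{lem:clauses}(ii) and (iii), since the claim is already known on $U$.

By (i), the sentence $b\in a$ is forced everywhere if it is true and nowhere otherwise. For (ii), it only remains to check that if $w$ forces $\phi(b)$ for all $b\in a$, then every $v\ge w$ in $U$ forces $\forall x\in a\,\phi$. This holds by Lemma \ref{lem:clauses}(i), as $T\vdash\bigwedge_{b\in a}\phi(b)\to\forall x\in a\,\phi$.
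\end{proof}

\section{Soundness of Glued Forcing}\label{sec:sound}

A sequent $\phi\vdash_\bx\psi$ \emph{holds at} $w$ if $w\Vdash\phi(\bar a)$ implies $w\Vdash\psi(\bar a)$ for all $\bar a$ from $D_w$. A fragment \emph{covers} a derivation if it contains all $D_T$-instances of the formulas occurring in it. Throughout this section, we fix a derivation in $T$ and a glued model that is either standard or over a fragment covering the derivation. By Lemma \ref{lem:clauses}(i), every sequent of the derivation holds at every node of $U$.

\subsection{Logic}

\begin{proposition}\label{prop:logic}
If the premises of a logical inference in the derivation hold at all nodes, then so does its conclusion.
\end{proposition}
\begin{proof}
Let $w\notin U$. At $w$, equality is true equality, and $\bigwedge$, $\bigvee$ and $\exists$ are evaluated as in a classical structure with domain $D_w$. This takes care of identity, substitution, cut, equality, small distributivity and the rules for $\bigwedge$, $\bigvee$ and $\exists$. The implication rules follow from Kripke's clause and persistence.

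The elimination of $\forall$ follows from Lemma \ref{lem:clauses}(iii). For its introduction, suppose that $\psi\vdash_{\bx\by}\phi$ holds everywhere and that $w\Vdash\psi(\bar a)$. Every $v\ge w$ forces $\psi(\bar a)$. If $v\notin U$, then $v\Vdash\phi(\bar a,\bar b)$ for all $\bar b$ from $D_v$ by the premise. If $v\in U$, then $v\Vdash\forall\by\phi(\bar a,\by)$ because the conclusion holds on $U$. So $w\Vdash\forall\by\phi(\bar a,\by)$.

For dual distributivity, suppose that $w\nVdash\phi_\emptyset(\bar a)$. The premises allow us to choose recursively a branch along which $w$ forces no $\phi_f(\bar a)$. The branch meets $B$, and the corresponding conjunct in the antecedent of the conclusion is not forced at $w$.

For transfinite transitivity, suppose that $w\Vdash\phi_\emptyset(\bar a)$. The premises allow us to choose recursively a branch, and values in $D_w$ for the variables introduced along it, such that $w$ forces every $\phi_f$ on the branch. The branch meets $B$, and the chosen values witness the corresponding disjunct of the conclusion.
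\end{proof}

\subsection{Set Theory}

We take extensionality, empty set, pairing, union, infinity and $\Delta_0^\infty$-separation to be written with bounded matrices. For example, separation asserts the existence of $b$ with
\[\forall u\in b\,(u\in a\wedge\phi(u))\wedge\forall u\in a\,(\phi(u)\to u\in b).\]
These forms are logically equivalent to the usual ones.

\begin{proposition}\label{prop:axioms}
Every axiom of $T$ used in the derivation is forced at every node.
\end{proposition}
\begin{proof}
The axiom and all its instances are forced on $U$. So we may fix $w\notin U$ and parameters from $D_w$, assume that $w$ forces the premise of the axiom if it has one, and show that $w$ forces its conclusion.

Extensionality follows from Lemma \ref{lem:bounded}(i). For empty set, pairing, union, $\Delta_0^\infty$-separation and, if present, infinity, the true witness lies in $D_w$, and the same lemma applies.

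For set induction, suppose that $w\Vdash\forall x(\forall y\in x\,\phi(y)\to\phi(x))$. By $\in$-induction on $a$ and Lemma \ref{lem:bounded}(ii), every $v\ge w$ outside $U$ with $a\in D_v$ forces $\phi(a)$. Every $v\ge w$ in $U$ forces the premise, and hence $\forall x\phi$. So $w\Vdash\forall x\phi$.

For collection and strong collection, suppose that $w\Vdash\forall x\in a\,\exists y\,\phi$. Choose $f:a\to D_w$ with $w\Vdash\phi(c,f(c))$ for all $c\in a$. As $D_w=\Her_\kappa$ for a regular $\kappa$, the set $d=\ran(f)$ lies in $D_w$. By Lemma \ref{lem:bounded}(ii), it witnesses the conclusion.

For subset collection, $\kappa$ is inaccessible, so $c=\{\ran(f)\mid f:a\to b\}$ lies in $D_w$. We show that $w$ forces
\[\chi:=\forall u\,(\forall x\in a\,\exists y\in b\,\phi\to\exists d\in c\,\phi[a,d]).\]
If the model is over a fragment, then $T\vdash\chi$: the antecedent is equivalent to $\bigwedge_{x\in a}\bigvee_{y\in b}\phi(x,y,u)$, and we apply \eqref{eq:D} and take $d=\ran(f)$. So $\chi$ and its instances are forced on $U$. If a node $v\ge w$ outside $U$ forces the antecedent for some $u\in D_v$, choose $f:a\to b$ as in the previous paragraph. Then $\ran(f)\in c$ is a witness at $v$.
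\end{proof}

Induction on the derivation now gives the following.

\begin{corollary}\label{cor:sound}
If $T\vdash\phi$ for a sentence $\phi$, then $\phi$ is forced in every standard model, and in every model over a fragment that covers some derivation of $\phi$.
\end{corollary}

\section{Proof-Theoretic Application: The Admissible Rules of Infinitary IKP}\label{sec:IKP}

The two kinds of glued models give faithful translations between $T$ and $\IPC_\infty$, one in each direction.

\begin{proposition}\label{prop:embed}
Let $S$ be a fragment and $\phi\in S$.
\begin{enumerate}
\item If $\IPC_\infty\vdash\phi^*$, then $T\vdash\phi$.
\item If $\phi$ has no constants and $S$ covers a derivation of $\phi$ in $T$, then $\IPC_\infty\vdash\phi^*$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), Lemmas \ref{lem:clauses}(i) and \ref{lem:complete} give $\IPC_\infty\vdash\Theta\to r_\phi$. Substitute $\psi$ for $r_\psi$, for every $\psi\in S$. Each conjunct of $\Theta$ becomes a theorem of $T$, so $T\vdash\phi$. For (ii), Corollary \ref{cor:sound} shows that $\phi^*$ holds in every propositional Kripke model, and Lemma \ref{lem:complete} applies.
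\end{proof}

The next proposition is a uniform infinitary version of de Jongh's theorem.

\begin{proposition}\label{prop:deJongh}
For every set $\mathcal C$ of infinitary propositional formulas there is a substitution $\tau$ such that, for all $C\in\mathcal C$, we have $T\vdash C^\tau$ if and only if $\IPC_\infty\vdash C$.
\end{proposition}
\begin{proof}
The right-to-left direction holds for every $\tau$. For the other, let $M$ be the disjoint union of countermodels to the unprovable members of $\mathcal C$, as given by Lemma \ref{lem:complete}. Enumerate its nodes level by level as $(w_i)_{i<\rho}$, so that $w_i<w_j$ implies $i<j$. Let $\mu_0=0$, let $\mu_{i+1}$ be the least suitable cardinal above $\mu_i$, and take suprema at limits. Consider the standard model on the poset of $M$ in which $w_i$ has domain $\Her_{\mu_{i+1}}$.

By Lemma \ref{lem:bounded}(i), $w_j\Vdash E_{\mu_i}$ if and only if $\mu_i<\mu_{j+1}$, that is, $i\le j$. So $w_i$ is the only node that forces $E_{\mu_i}$ but not $E_{\mu_{i+1}}$. Put
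\[\textstyle\tau(p)=\bigwedge\{E_{\mu_i}\to E_{\mu_{i+1}}\mid w_i\nVdash p\text{ in }M\}.\]
A node $w$ forces $\tau(p)$ if and only if all $w_i\ge w$ force $p$ in $M$, that is, if and only if $w$ forces $p$ in $M$. By induction, $C^\tau$ and $C$ are forced at the same nodes for every $C$. Now apply Corollary \ref{cor:sound}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $T$ be $\IKP_\infty^-$ or $\IKP_\infty$, with or without strong collection. Then a rule $\mathcal A/\mathcal B$ is admissible for $T$ if and only if it is admissible for $\IPC_\infty$. If there is a proper class of inaccessible cardinals, the same holds for $\CZF_\infty$.
\end{theorem}
\begin{proof}
Suppose that the rule is admissible for $\IPC_\infty$ and that $T\vdash A^\tau$ for all $A\in\mathcal A$. Choose a fragment that covers a derivation of each $A^\tau$ and contains each $B^\tau$ with $B\in\mathcal B$. For the letters occurring in the rule, put $\sigma(p)=\tau(p)^*$. Then $C^\sigma=(C^\tau)^*$ for all $C\in\mathcal A\cup\mathcal B$. By Proposition \ref{prop:embed}(ii), $\IPC_\infty$ proves every $A^\sigma$, and hence some $B^\sigma$. By Proposition \ref{prop:embed}(i), $T\vdash B^\tau$.

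Conversely, suppose that the rule is admissible for $T$ and that $\IPC_\infty\vdash A^\sigma$ for all $A\in\mathcal A$. Apply Proposition \ref{prop:deJongh} to $\{C^\sigma\mid C\in\mathcal A\cup\mathcal B\}$. Then $T$ proves every $(A^\sigma)^\tau$, and hence some $(B^\sigma)^\tau$. So $\IPC_\infty\vdash B^\sigma$.
\end{proof}

\begin{corollary}\label{cor:properties}
Let $T$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item If $T$ proves a sentence $\bigvee_i\phi_i$, then it proves some $\phi_i$.
\item If $T$ proves a sentence $\exists\bx\phi$, then it proves $\exists\bx(\bigwedge_i\theta_{a_i}(x_i)\wedge\phi)$ for some $\bar a$ from $D_T$.
\item All Visser rules are admissible for $T$.
\item A finitary rule is admissible for $T$ if and only if it is admissible for $\IPC$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemmas \ref{lem:complete} and \ref{lem:root}, $\IPC_\infty$ has the disjunction property and admits the Visser rules. So (i) and (iii) follow from Theorem \ref{thm:main}.

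For (ii), take a fragment covering a derivation of $\exists\bx\phi$. Then $\IPC_\infty$ proves one of the disjuncts of $(\exists\bx\phi)^*$. It does not prove $\Theta$, since $\Theta$ implies the letter $r_\top$. So it proves some $\phi(\bar a)^*$, and $T\vdash\phi(\bar a)$ by Proposition \ref{prop:embed}(i).

For (iv), the rules admissible for $\IPC$ are admissible for $T$ by (iii) and Theorem \ref{thm:Iemhoff}. Conversely, a finitary rule admissible for $T$ is admissible for $\IPC_\infty$. It is then admissible for $\IPC$, because $\IPC_\infty$ is conservative over $\IPC$ by Kripke semantics.
\end{proof}

\section{Proof-Theoretic Application: The Admissible Rules of IZF}\label{sec:IZF}

With full separation, every sentence has a truth value that is a set. This will allow us to carry out a gluing construction inside finitary $\IZF$. In the infinitary theory, the availability of truth values and power sets will give a counterexample to the analogue of Theorem \ref{thm:main}.

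\subsection{The Finitary Theory}

In this subsection, all formulas are finitary.

\begin{definition}
A theory $T\supseteq\IZF$ in the language of set theory is \emph{forcing-invariant} if, for each of its axioms $\phi$, it proves that $K\models\phi$ for every cHa $K$.
\end{definition}

By Theorem \ref{thm:Grayson}, the condition then holds for all theorems of $T$, and $\IZF$ is forcing-invariant. So is any extension of $\IZF$ by $\Pi^0_2$-sentences, such as $\mathrm{Con}(\ZF)$ or its negation, since $\omega$ and the primitive recursive relations are absolute for Heyting-valued models. We begin with a standard observation.

\begin{lemma}[$\IZF$]\label{lem:transfer}
Let $\pi:K\to L$ be a map of cHa's that preserves implication and all meets and joins, and let $s:L\to K$ be a function with $\pi\circ s=\mathrm{id}$. Then $\pi\val\phi_K=\val\phi_L$ for every sentence $\phi$.
\end{lemma}
\begin{proof}
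For $a\in\Ve^{(K)}$, define $a^\pi\in\Ve^{(L)}$ recursively by $\dom(a^\pi)=\{c^\pi\mid c\in\dom(a)\}$ and
\[\textstyle a^\pi(c')=\bigvee\{\pi(a(c))\mid c\in\dom(a),\ c^\pi=c'\}.\]
A simultaneous induction on names gives $\pi\val{a\in b}=\val{a^\pi\in b^\pi}$ and $\pi\val{a=b}=\val{a^\pi=b^\pi}$. For $b\in\Ve^{(L)}$, put $b^s=\{\langle c^s,s(b(c))\rangle\mid c\in\dom(b)\}$. By induction, $b^s$ is a name and $(b^s)^\pi=b$. So $a\mapsto a^\pi$ is onto, and $\pi\val{\phi(\bar a)}=\val{\phi(\bar a^\pi)}$ follows by induction on $\phi$.
\end{proof}

The next construction adds a root to $K$ at which a given proposition $g$ plays the role of falsity.

\begin{definition}[$\IZF$]
For a cHa $K$ and $g\in\Omega$, let
\[K^g=\{(u,v)\in K\times\Omega\mid g\to v\ \text{ and }\ v\to(g\vee u=1_K)\},\]
ordered componentwise.
\end{definition}

\begin{lemma}[$\IZF$]\label{lem:glue}
$K^g$ is a cHa. For every sentence $\phi$, we have $\val\phi_{K^g}=(\val\phi_K,\rho(\phi))$, where the truth values $\rho(\phi)$ satisfy
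\[g\to\rho(\phi),\qquad\rho(\phi)\to(g\vee K\models\phi),\qquad\rho(\phi\vee\psi)\leftrightarrow(\rho(\phi)\vee\rho(\psi)).\]
\end{lemma}
\begin{proof}
The set $K^g$ is closed under componentwise finite meets. The join of a family $(u_i,v_i)_{i\in I}$ is $(\bigvee_iu_i,\,g\vee\exists i\,v_i)$. Since $g$ implies every second component, binary meets distribute over these joins. So $K^g$ is a cHa.

The first projection $\pi$ preserves joins. It has the left adjoint $s(u)=(u,g)$, so it preserves meets, and $\pi\circ s=\mathrm{id}$. It preserves implication because
\[u\le\pi(x\to y)\iff(u,g)\wedge x\le y\iff u\wedge\pi(x)\le\pi(y).\]
By Lemma \ref{lem:transfer}, the first component of $\val\phi_{K^g}$ is $\val\phi_K$. The properties of the second component follow from the definition of $K^g$ and the description of joins.
\end{proof}

\begin{proposition}\label{prop:visser}
The finitary Visser rules are admissible for every forcing-invariant theory $T$.
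\end{proposition}
\begin{proof}
Let $\delta$ be the sentence $\bigwedge_{i=1}^n(\phi_i\to\psi_i)$, and put
\[\textstyle\alpha:=\delta\to(\phi_{n+1}\vee\phi_{n+2}),\qquad\gamma:=\bigvee_{j=1}^{n+2}(\delta\to\phi_j).\]
Suppose that $T\vdash\alpha\vee\chi$. We argue in $T$ to prove $\gamma\vee\chi$.

By separation, $\delta$ and $\gamma$ have truth values $d,g\in\Omega$. Let $K=\wp(d)$, a cHa with top element $d$. For any sentence $\phi$, we have $\val\phi_K=d$ if and only if $\delta$ implies $\val\phi_K=1_\Omega$. If $\delta$ holds, then $K=\Omega$. Therefore
\begin{equation}\tag{$\dagger$}\label{eq:open}
K\models\phi\quad\text{if and only if}\quad\delta\to\phi.
\end{equation}

We first show that $K^g\models\alpha$ implies $\gamma$. Let $\rho$ be as in Lemma \ref{lem:glue} for $K^g$. For $j\le n+2$, that lemma and \eqref{eq:open} show that $\rho(\phi_j)$ implies $\gamma\vee(\delta\to\phi_j)$, and hence $\gamma$. So $\rho(\phi_j)=g$. For $i\le n$, it follows that $\rho(\phi_i)\le\rho(\psi_i)$. Also $\val{\phi_i}_K\le\val{\psi_i}_K$, by \eqref{eq:open} applied to $\phi_i\to\psi_i$. Thus $K^g\models\delta$. If $K^g\models\alpha$, then $K^g\models\phi_{n+1}\vee\phi_{n+2}$. So $\rho(\phi_{n+1})\vee\rho(\phi_{n+2})$ holds, which means that $\gamma$ holds.

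Now let $L=K^g\times\Omega$. By forcing-invariance, $L^\bot\models\alpha\vee\chi$. Lemma \ref{lem:glue}, applied to $L^\bot$, yields $L\models\alpha$ or $L\models\chi$. Both projections of $L$ satisfy the hypotheses of Lemma \ref{lem:transfer}. So $K^g\models\alpha$ or $\Omega\models\chi$, and therefore $\gamma\vee\chi$.
\end{proof}

We also need de Jongh's theorem for these theories. For $\IZF$ itself it is due to Passmann \cite{PassmannIZF}. For the general case we follow Smory\'nski's method of marking the leaves of a tree \cite{Smorynski}, with markers that depend only on the underlying poset. For $k<\omega$, define the sentences
\[
\textstyle W_k:=\forall x_0\dots\forall x_k\bigvee_{i\le k}\bigl(\emptyset\in x_i\to\bigvee_{j\neq i}\emptyset\in x_j\bigr),
\qquad\varepsilon_k:=W_{k+1}\wedge\neg W_k.
\]
Since $W_k$ implies $W_{k+1}$, the $\varepsilon_k$ are pairwise inconsistent. Let $Q_k$ be $\omega\times(k+1)$, ordered by $(m,i)<(n,j)$ if and only if $m<n$. For a poset $Q$, let $\Up(Q)$ be the cHa of its upwards closed subsets, and write $q\Vdash\phi$ for $q\in\val\phi_{\Up(Q)}$.

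\begin{lemma}[$\ZF$]\label{lem:width}
If $Q_k$ is an upwards closed subposet of $Q$, then every node of $Q_k$ forces $\varepsilon_k$.
\end{lemma}
\begin{proof}
Every $X\in\Up(Q)$ equals $\val{\emptyset\in x}$ for the name $x=\{\langle\emptyset,X\rangle\}$. So $q\nVdash W_m$ if and only if there are $X_0,\dots,X_m\in\Up(Q)$ and $q_0,\dots,q_m\ge q$ with $q_i\in X_i\setminus\bigcup_{j\ne i}X_j$. This happens if and only if there is an antichain of size $m+1$ above $q$. Above each node of $Q_k$ there is an antichain of size $k+1$ and none of size $k+2$.
\end{proof}

\begin{proposition}\label{prop:deJonghIZF}
Let $T$ be consistent and forcing-invariant. If $\IPC\nvdash C$, then $T\nvdash C^\tau$ for some $\tau$.
\end{proposition}
\begin{proof}
Take a countermodel to $C$ on a finite tree $P$ with leaves $\ell_0,\dots,\ell_m$. By duplicating subtrees, we may assume that every other node has at least two immediate successors. Then $w\le v$ if and only if every leaf above $v$ is above $w$. Obtain $Q$ by replacing each $\ell_k$ with $Q_k$, and let $f:Q\to P$ collapse $Q_k$ to $\ell_k$.

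Every node of $Q$ lies below a node of some $Q_j$. By Lemma \ref{lem:width}, it follows that $q\Vdash\neg\varepsilon_k$ if and only if $f(q)\not\le\ell_k$. Hence $q\Vdash\bigwedge\{\neg\varepsilon_k\mid k\le m,\ w\not\le\ell_k\}$ if and only if $w\le f(q)$. Let $\tau(p)$ be the disjunction of these conjunctions over all $w\Vdash p$. Then $q\Vdash\tau(p)$ if and only if $f(q)\Vdash p$. The map $f$ sends the cone above $q$ onto the cone above $f(q)$, so this equivalence extends to all formulas. Thus $\Up(Q)\not\models C^\tau$, and this argument takes place in $\ZF$.

If $T\vdash C^\tau$, then $T$ proves $\Up(Q)\models C^\tau$, so $T$ is inconsistent with classical logic. But $T$ proves that the $\neg\neg$-stable truth values form a non-trivial complete Boolean algebra. This algebra validates each axiom of $T$ and each instance of excluded middle. So $T$ would be inconsistent.
\end{proof}

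\begin{theorem}\label{thm:IZF}
The admissible rules of every consistent forcing-invariant theory $T$ are exactly those of $\IPC$. In particular, this holds for $\IZF$, provided that it is consistent.
\end{theorem}
\begin{proof}
If $A/B$ is admissible for $\IPC$, then it is admissible for $T$ by Theorem \ref{thm:Iemhoff} and Proposition \ref{prop:visser}. Otherwise, there is $\sigma$ with $\IPC\vdash A^\sigma$ and $\IPC\nvdash B^\sigma$. Proposition \ref{prop:deJonghIZF} gives $\tau$ with $T\nvdash(B^\sigma)^\tau$, whereas $T\vdash(A^\sigma)^\tau$.
\end{proof}

If $T$ also has the disjunction property, the theorem extends to rules with finitely many premises and conclusions, since $\mathcal A/\mathcal B$ may then be replaced with $\bigwedge\mathcal A/\bigvee\mathcal B$.

\subsection{The Infinitary Theory}

Theorems \ref{thm:main} and \ref{thm:IZF} suggest that $\IZF_\infty$ has the admissible rules of $\IPC_\infty$. We now refute this. In $\IPC$, monotone formulas have definable fixed points, by a theorem of Ruitenburg \cite{Ruitenburg}; see also \cite{GGS}. We use an infinite system of equations that can be solved with the help of $\wp(\omega)$, but not by infinitary propositional formulas. Take letters $e_k$ and $p_n$ for $k,n<\omega$, and put
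\begin{align*}
A_0&:=\bigwedge_{j<k<\omega}\neg(e_j\wedge e_k)\ \wedge\ \bigwedge_{n<\omega}\Bigl(p_n\leftrightarrow\bigl((p_{n+1}\wedge\neg e_n)\to(e_{n+1}\vee\neg e_{n+1})\bigr)\Bigr),\\
B_0&:=\bigvee_{k<\omega}\neg e_k.
\end{align*}

\begin{proposition}\label{prop:admissible}
The rule $A_0/B_0$ is admissible for $\IPC_\infty$.
\end{proposition}
\begin{proof}
Suppose that $\IPC_\infty$ proves $A_0^\sigma$ but not $B_0^\sigma$. By Lemma \ref{lem:complete}, for each $k$ there is a non-empty Kripke model $M_k$ all of whose nodes force $e_k^\sigma$. These nodes force $\neg e_j^\sigma$ for $j\ne k$. Let $\lambda$ be an uncountable regular cardinal greater than the number of subformulas of $p_0^\sigma$.

To the disjoint union of the $M_k$, add nodes $(n,\xi)$ for $n<\omega$ and $\xi<\lambda$, at which no letter is true. Extend the order by putting $(n,\xi)$ below all of $M_k$ for $k\ge n$, and below $(n+1,\eta)$ whenever
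\[\eta<\xi\quad\text{and}\quad(\eta\text{ is odd or }\xi=\eta+1).\]
Then close under transitivity. As usual, $0$ and the limit ordinals count as even.

No node $(n,\xi)$ forces $e_k^\sigma$, since it lies below some $M_j$ with $j\neq k$. It forces $\neg e_k^\sigma$ if and only if $k<n$. So the nodes that force $\neg e_n^\sigma$ but not $e_{n+1}^\sigma\vee\neg e_{n+1}^\sigma$ are exactly those of the form $(n+1,\eta)$. As $A_0^\sigma$ holds everywhere, $(n,\xi)$ forces $p_n^\sigma$ if and only if no $(n+1,\eta)$ above it forces $p_{n+1}^\sigma$. If $\xi$ is even, all such $\eta$ are odd. If $\xi$ is odd, its even predecessor is among them. By induction on $\xi$, simultaneously for all $n$,
\begin{equation}\tag{$\ddagger$}\label{eq:parity}
(n,\xi)\Vdash p_n^\sigma\quad\text{if and only if}\quad\xi\text{ is even}.
\end{equation}

On the other hand, we claim that for every subformula $C$ of $p_0^\sigma$ there is $\gamma<\lambda$ such that, for each $n$, the truth value of $C$ at $(n,\xi)$ is the same for all $\xi\ge\gamma$. For letters and $\bot$, take $\gamma=0$. For conjunctions and disjunctions, take a supremum. For $C\to D$, let $\gamma$ be a limit ordinal that works for $C$ and $D$, and let $\xi\ge\gamma+\omega$. The cone above $(n,\xi)$ consists of:
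\begin{enumerate}
\item the models $M_k$ with $k\ge n$;
\item some nodes $(m,\eta)$ with $m\ge n$ and $\eta\ge\gamma$, including at least one for each $m\ge n$;
\item the nodes $(n+1,\eta)$ with $\eta<\gamma$ odd, and all nodes $(m,\eta)$ with $m\ge n+2$ and $\eta<\gamma$.
\end{enumerate}
For (ii), descend through odd ordinals between $\gamma$ and $\gamma+\omega$. For the last part of (iii), descend in this way to level $m-2$, and then pass through $(m-1,\eta')$, where $\eta'$ is the least odd ordinal above $\eta$. By the choice of $\gamma$, whether the cone contains a node forcing $C$ but not $D$ is independent of $\xi$. So $\gamma+\omega$ works for $C\to D$. This proves the claim, which for $C=p_0^\sigma$ contradicts \eqref{eq:parity}.
\end{proof}

\begin{theorem}\label{thm:failure}
Let $T_0$ be $\IKP_\infty$ together with the axiom that $\wp(\omega)$ exists. The rule $A_0/B_0$ is admissible for $\IPC_\infty$ but not for $T_0$. If there is an inaccessible cardinal, then it is not admissible for any theory between $T_0$ and $\IZF_\infty$.
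\end{theorem}
\begin{proof}
In view of Proposition \ref{prop:admissible}, it suffices to find $\tau$ such that $T_0\vdash A_0^\tau$, while $B_0^\tau$ is unprovable in the theories in question. Put $\tau(e_k)=\varepsilon_k$, and argue in $T_0$.

Replacing $x_i$ by $x_i\cap\omega$, we may bound the quantifiers of $W_k$ by $\wp(\omega)$. So $\Delta_0^\infty$-separation gives the set $I=\{x\in\omega\mid\bigvee_k(\theta_k(x)\wedge\varepsilon_k)\}$, and $k\in I\leftrightarrow\varepsilon_k$ holds for each $k$. For $X\subseteq\omega$, let
\[F(X)=\{n\in\omega\mid(n+1\in X\wedge n\notin I)\to(n+1\in I\vee n+1\notin I)\}.\]
The map $F$ reverses inclusions, so $F\circ F$ is monotone. The set
\[Y=\{n\in\omega\mid\forall X\in\wp(\omega)\,(F(F(X))\subseteq X\to n\in X)\}\]
exists by bounded separation. The Knaster-Tarski argument, which is intuitionistically valid, shows that $F(F(Y))=Y$. Let $Z$ consist of the even elements of $Y$ and the odd elements of $F(Y)$. Whether $n\in F(X)$ depends only on whether $n+1\in X$. So $F(Z)$ agrees with $F(F(Y))=Y$ on even numbers and with $F(Y)$ on odd numbers. That is, $F(Z)=Z$. The set $Z$ is definable without parameters, so we can let $\tau(p_n)$ be the sentence $n\in Z$. Then $T_0\vdash A_0^\tau$.

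It remains to refute $B_0^\tau$. Let $Q$ be the disjoint union of all $Q_k$ with a root added, let $\lambda>2^{\aleph_0}$ be regular, and let $N=\Ve^{(\Up(Q))}\cap\Her_\lambda$. Evaluate infinitary formulas in $\Up(Q)$, with quantifiers ranging over the set $N$. Meets and joins in $\Up(Q)$ are intersections and unions. So this is a Kripke model with constant domain $N$, and the calculus is sound for it.

The usual verification of the axioms in Heyting-valued models \cite{Grayson} applies to infinitary formulas, since it uses only that their values respect equality. We just have to check that its witnesses lie in $N$. This is clear for empty set, pairing, union and infinity. Set induction is proved by induction on names and needs no witness. For separation from $a$, the witness is the name $c\mapsto a(c)\cap\val{\phi(c)}$ with domain $\dom(a)$. For collection over $a$, choose for each $c\in\dom(a)$ and $q\in Q$ a name $b\in N$ with $q\Vdash\phi(c,b)$, if there is one. Fewer than $\lambda$ names are chosen, so the name with this domain and constant value $Q$ lies in $N$. The power set of $a$ is given by a name whose domain consists of all functions from $\dom(a)$ to $\Up(Q)$. It lies in $N$ if $\dom(a)$ is countable, and it always does if $\lambda$ is inaccessible.

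So the model satisfies $T_0$, and it satisfies $\IZF_\infty$ if $\lambda$ is inaccessible. The names used in Lemma \ref{lem:width} lie in $N$, so the nodes of $Q_k$ force $\varepsilon_k$. Hence the root forces no $\neg\varepsilon_k$, and $B_0^\tau$ fails there.
\end{proof}

The same rule shows that Theorem \ref{thm:Iemhoff} has no direct infinitary analogue.

\begin{corollary}\label{cor:basis}
The admissible rule $A_0/B_0$ is not derivable in $\IPC_\infty$ extended by all Visser rules.
\end{corollary}
\begin{proof}
Let $\mathcal K$ be the class of Kripke models in which $A_0$ holds everywhere. Given a set of such models, add a root to their disjoint union at which all letters other than the $p_n$ are false. Consider the sequences $(X_n)_{n<\omega}$ of upwards closed sets that agree with the given valuations of the $p_n$ away from the root. They form a complete lattice. The right-hand sides of the equivalences in $A_0$ define an order-reversing map on this lattice, whose $n$th component depends only on $X_{n+1}$. As in the previous proof, this map has a fixed point. So $\mathcal K$ satisfies the hypotheses of Lemma \ref{lem:root}.

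The formulas valid in $\mathcal K$ thus include $A_0$ and are closed under the rules of $\IPC_\infty$ and the Visser rules. For each $k$, the one-node model in which exactly $e_k$ and all $p_n$ are true belongs to $\mathcal K$. So no $\neg e_k$ is valid in $\mathcal K$, and by Lemma \ref{lem:root} neither is $B_0$.
\end{proof}

Our results leave open a description of the rules that $\IZF_\infty$ does admit. We also do not know whether the large cardinals in the case of $\CZF_\infty$ are necessary.

\begin{question}
Which infinitary rules are admissible for $\IZF_\infty$? Can Theorem \ref{thm:main} for $\CZF_\infty$ be proved in $\ZFC$ alone?
\end{question}

\begin{thebibliography}{99}

\bibitem{Aczel1968} P. Aczel, \emph{Saturated intuitionistic theories}, in: Contributions to Mathematical Logic, North-Holland, 1968, 1--11.

\bibitem{AczelRathjen} P. Aczel and M. Rathjen, \emph{Notes on constructive set theory}, Report No.~40, Institut Mittag-Leffler, 2001.

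\bibitem{CGP} M. Carl, L. Galeotti and R. Passmann, \emph{Realisability for infinitary intuitionistic set theory}, Ann. Pure Appl. Logic 174 (2023); arXiv:2009.12172.

\bibitem{Espindola} C. Esp\'indola, \emph{A complete axiomatization of infinitary first-order intuitionistic logic over $\mathcal L_{\kappa^+,\kappa}$}, arXiv:1806.06714.

\bibitem{Friedman1978} H. Friedman, \emph{Classically and intuitionistically provably recursive functions}, in: Higher Set Theory, Lecture Notes in Math. 669, Springer, 1978, 21--27.

\bibitem{FNR} E. Frittaion, T. Nemoto and M. Rathjen, \emph{Choice and independence of premise rules in intuitionistic set theory}, Ann. Pure Appl. Logic 174 (2023), no.~9.

\bibitem{GGS} S. Ghilardi, M. J. Gouveia and L. Santocanale, \emph{Fixed-point elimination in the intuitionistic propositional calculus}, ACM Trans. Comput. Logic 21 (2020), no.~1.

\bibitem{Grayson} R. J. Grayson, \emph{Heyting-valued models for intuitionistic set theory}, in: Applications of Sheaves, Lecture Notes in Math. 753, Springer, 1979, 402--414.

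\bibitem{Iemhoff2001} R. Iemhoff, \emph{On the admissible rules of intuitionistic propositional logic}, J. Symbolic Logic 66 (2001), 281--294.

\bibitem{Iemhoff2010} R. Iemhoff, \emph{Kripke models for subtheories of CZF}, Arch. Math. Logic 49 (2010), 147--167.

\bibitem{IP2021} R. Iemhoff and R. Passmann, \emph{Logics of intuitionistic Kripke-Platek set theory}, Ann. Pure Appl. Logic 172 (2021); arXiv:2007.05450.

\bibitem{IP2023} R. Iemhoff and R. Passmann, \emph{Logics and admissible rules of constructive set theories}, Phil. Trans. R. Soc. A 381 (2023), 20220018; arXiv:2212.03105.

\bibitem{LambekScott} J. Lambek and P. J. Scott, \emph{Introduction to Higher Order Categorical Logic}, Cambridge University Press, 1986.

\bibitem{Nadel} M. E. Nadel, \emph{Infinitary intuitionistic logic from a classical point of view}, Ann. Math. Logic 14 (1978), 159--191.

\bibitem{PassmannIZF} R. Passmann, \emph{De Jongh's theorem for intuitionistic Zermelo-Fraenkel set theory}, in: Computer Science Logic (CSL 2020); arXiv:1905.04972.

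\bibitem{PassmannCZF} R. Passmann, \emph{The first-order logic of CZF is intuitionistic first-order logic}, J. Symbolic Logic 89 (2024); arXiv:2112.00486.

\bibitem{Ruitenburg} W. Ruitenburg, \emph{On the period of sequences $(A^n(p))$ in intuitionistic propositional calculus}, J. Symbolic Logic 49 (1984), 892--899.

\bibitem{Smorynski} C. Smory\'nski, \emph{Applications of Kripke models}, in: Metamathematical Investigation of Intuitionistic Arithmetic and Analysis, Lecture Notes in Math. 344, Springer, 1973, 324--391.

\bibitem{Uftring} P. Uftring, \emph{Independence of premise for intuitionistic Zermelo-Fraenkel set theory}, arXiv:2610.11753.

\bibitem{Visser1999} A. Visser, \emph{Rules and arithmetics}, Notre Dame J. Formal Logic 40 (1999), 116--140.

\bibitem{Visser2002} A. Visser, \emph{Substitutions of $\Sigma^0_1$-sentences: explorations between intuitionistic propositional logic and intuitionistic arithmetic}, Ann. Pure Appl. Logic 114 (2002), 227--271.

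\end{thebibliography}

\end{document}
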